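\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{A short proof that non-hamiltonian polyhedra have a Herschel minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lo and Ozeki proved that the Herschel graph is a minor of every non-hamiltonian polyhedron. Their proof combines a connectivity lemma of Ding and Marshall with an extended case analysis. We give a shorter, self-contained proof. It views the Herschel graph as two copies of the cube minus a vertex, glued along three vertices, and rests on one lemma that finds such a half in a triangle-free planar graph.
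\end{abstract}

\section{Introduction}

By Steinitz's theorem, the \emph{polyhedral} graphs, that is, the graphs of convex polyhedra, are the 3-connected planar graphs. A graph is \emph{hamiltonian} if it has a \emph{Hamilton cycle}, a cycle through all of its vertices. Tutte~\cite{Tutte} showed that 4-connected planar graphs are hamiltonian, but polyhedral graphs need not be. The least order of a non-hamiltonian one is eleven~\cite{BJ}, and this is attained by the \emph{Herschel graph} $\mathfrak{H}$ of Figure~\ref{fig:H}.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[x=1.9cm,y=1.15cm,
  v/.style={circle,draw,inner sep=0pt,minimum size=7mm,font=\small}]
\node[v] (a) at (-2,0) {$h^1$};
\node[v] (b) at (2,0) {$h^2$};
\node[v] (a1) at (-1,1) {$h_1^1$};
\node[v] (a3) at (-1,0) {$h_3^1$};
\node[v] (a2) at (-1,-1) {$h_2^1$};
\node[v] (b1) at (1,1) {$h_1^2$};
\node[v] (b3) at (1,0) {$h_3^2$};
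\node[v] (b2) at (1,-1) {$h_2^2$};
\node[v,fill=black!15] (t1) at (0,1) {$h_1$};
\node[v,fill=black!15] (t2) at (0,0) {$h_2$};
\node[v,fill=black!15] (t3) at (0,-1) {$h_3$};
\draw (a)--(a1) (a)--(a2) (a)--(a3) (b)--(b1) (b)--(b2) (b)--(b3);
\draw (a1)--(t1) (a1)--(t2) (a2)--(t2) (a2)--(t3) (a3)--(t3) (a3)--(t1);
\draw (b1)--(t1) (b1)--(t2) (b2)--(t2) (b2)--(t3) (b3)--(t3) (b3)--(t1);
\end{tikzpicture}
\caption{The Herschel graph $\mathfrak{H}$, drawn with crossings to display its two halves. The vertex $h_i^j$ is adjacent to $h^j$, $h_i$, and $h_{i+1}$, with subscripts modulo 3.}
\label{fig:H}
\end{figure}

It is natural to ask which minors a non-hamiltonian polyhedral graph must have. Ellingham, Marshall, Ozeki, and Tsuchiya~\cite{EMOT} showed that $K_{2,5}$ is one of them. Ding and Marshall~\cite{DM} conjectured a list of three minor-minimal 3-connected non-hamiltonian graphs, of which only $\mathfrak{H}$ is planar, and they verified their conjecture for plane triangulations. The full planar case is the following theorem.

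\begin{theorem}[Lo and Ozeki~\cite{LO}]\label{thm:H}
If a polyhedral graph has no Hamilton cycle, then it has an $\mathfrak{H}$ minor.
\end{theorem}

Lo and Ozeki used Theorem~\ref{thm:H} to describe the non-hamiltonian polyhedra without $K_{2,6}$ minors, and Lo~\cite{Lo} used it to settle the whole conjecture of Ding and Marshall.

The proof in~\cite{LO} starts from a result of~\cite{DM}, that a minimal counterexample is internally 4-connected. It then removes a longest facial cycle $O$ and studies a bridge of the outer cycle $C$ of the remaining graph. There are four cases, according to the size of a certain matching between $O$ and $C$, and most of them have subcases.

We simplify both stages, using only Menger's theorem and textbook facts. First, we exclude triangles before considering 3-cuts. A single lemma on rooted minors of triangle-free graphs (Lemma~\ref{lem:cap}) then gives internal 4-connectivity in a few lines, so the result of~\cite{DM} is not needed. Second, after disposing of quadrangulations, we replace the case analysis with one extremal choice (Claim~\ref{cla:alt}). This leaves just one configuration, and Lemma~\ref{lem:cap} handles that as well.

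Several ingredients come from earlier work. The statements of Lemmas~\ref{lem:tri}--\ref{lem:big} are known from~\cite{DM,LO}. The framework of $O$, $C$, and sectors is that of Lo and Ozeki, as are Claims~\ref{cla:ring} and~\ref{cla:inner}. Claim~\ref{cla:alt} unifies their Lemmas~2.6 and~2.7 for faces of length at least five, and our last configuration occurs in their Case~3. The first half of the proof of Lemma~\ref{lem:tri} is a special case of a theorem of Halin~\cite{Halin}, and the second half uses a standard contraction (compare~\cite{Eppstein}). Lemma~\ref{lem:cap} is a rooted relative of the fact that triangle-free polyhedra have cube minors, which follows by duality from a theorem of Halin and Jung~\cite{HJ}. None of these results is assumed below.

Section~\ref{sec:pre} contains the lemma on rooted minors and the reductions, and Section~\ref{sec:proof} completes the proof.

\section{The Herschel minor}

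\subsection{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and we often identify a subgraph with its vertex set. For a vertex set $Y$, we write $N(Y)$ for the set of vertices outside $Y$ with a neighbor in $Y$. A \emph{$k$-cut} is a set of $k$ vertices whose deletion disconnects the graph. A vertex is \emph{cubic} if it has degree 3 and \emph{big} if it has larger degree.

For distinct vertices $a,b$ of a cycle $Z$ in a plane graph, $[a,b]$ is the clockwise path of $Z$ from $a$ to $b$. A round bracket means that the corresponding end is omitted. A \emph{bridge} of $Z$ is either a chord of $Z$, or a component of the graph minus $V(Z)$ together with its edges to $Z$. Its vertices on $Z$ are its \emph{attachments}, and its other vertices are \emph{inner}. If $a,b$ are clockwise consecutive attachments, then the possibly empty path $(a,b)$ is a \emph{sector} of the bridge, with \emph{closure} $[a,b]$. We use three standard facts (see~\cite[Chapter~10]{BM}).
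\begin{itemize}
\item[(P1)] Each face of a 2-connected plane graph is bounded by a cycle.
\item[(P2)] Each facial cycle of a 3-connected plane graph is induced, and deleting its vertices leaves a connected graph.
\item[(P3)] If $B$ and $B'$ are distinct bridges on the same side of a cycle, each with at least two attachments, then all attachments of $B'$ lie in the closure of one sector of $B$.
\end{itemize}

Let $T_1,T_2,T_3$ be disjoint connected vertex sets. A \emph{cap} on them is a quadruple $(K;M_1,M_2,M_3)$ of non-empty connected sets, disjoint from each other and from the $T_i$, such that $M_i$ has a neighbor in each of $K$, $T_i$, and $T_{i+1}$, with subscripts modulo 3. As Figure~\ref{fig:H} shows,
\begin{center}
\emph{two disjoint caps on the same three sets give an $\mathfrak{H}$ minor.}
\end{center}
All our $\mathfrak{H}$ minors arise in this way.

\begin{lemma}\label{lem:cap}
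Let $J$ be a triangle-free graph, let $S=\{x,y,z\}$ be a set of three of its vertices, and put $I:=V(J)\setminus S$. Suppose that
\begin{itemize}
\item[\textup{(i)}] $|I|\ge2$;
\item[\textup{(ii)}] $|N(Y)|\ge3$ for every non-empty $Y\subseteq I$; and
\item[\textup{(iii)}] the graph $J^+$ obtained by adding a vertex adjacent to $x,y,z$ is planar.
\end{itemize}
Then $J$ has a cap on three sets containing $x$, $y$, and $z$, respectively.
\end{lemma}

\begin{proof}
We use induction on $|I|$. Deleting edges, we may assume that $S$ is independent.

Suppose that some $Y\subsetneq I$ has $|Y|\ge2$ and $|N(Y)|=3$. By (ii) and Menger's theorem, a vertex of $Y$ is joined to $x,y,z$ by three paths that are otherwise disjoint. Each path meets $N(Y)$ exactly once, so their final segments link $N(Y)$ to $S$ and avoid $Y$. Contracting these segments in $J^+$ shows that $J[Y\cup N(Y)]$ satisfies (iii) with $N(Y)$ in place of $S$. We apply induction to this graph and add the segments to the three sets obtained. Hence we may assume that
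\begin{equation}\label{eq:small}
|Y|\le1\quad\text{whenever } Y\subsetneq I \text{ and } |N(Y)|\le3.
\end{equation}

Next, $J$ is 2-connected. Indeed, each component of $J[I]$ has neighborhood $S$, and there is only one since $J^+$ has no $K_{3,3}$ minor. So $J$ is connected, and any cut-vertex $c$ lies in $I$. By (ii), every component of $J-c$ meets $S$. Thus one of them meets $S$ in a single vertex, say $x$, and by (ii) it equals $\{x\}$. Now $N(I\setminus\{c\})\subseteq\{c,y,z\}$, so by~\eqref{eq:small} the set $I\setminus\{c\}$ is a single vertex, adjacent to $c$, $y$, and $z$. Having degree at least 3, the vertex $c$ is adjacent to $y$ or $z$, which creates a triangle.

By (iii) and (P1), we can draw $J$ so that its outer cycle $Z$ passes through $x,y,z$ in clockwise order. The paths $(x,y)$, $(y,z)$, $(z,x)$ are non-empty and their vertices have degree at least 3, so $Z$ has a bridge $B$. If $B$ has attachments in all three paths, then its set of inner vertices and these paths form a cap on $\{x\},\{y\},\{z\}$.

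Otherwise we may assume that $B$ has no attachment in $(z,x)$. Let $a$ and $b$ be its first and last attachments on $[x,z]$. Let $Y$ consist of $(a,b)\setminus\{y\}$ and the inner vertices of all bridges whose attachments lie in $[a,b]$. By (P3), $N(Y)\subseteq\{a,b,y\}$. Since $Y\subseteq I$ and $Y$ misses $(z,x)$, \eqref{eq:small} gives $|Y|\le1$. Now $[a,b]$ and an $a$--$b$ path in $B$ form a cycle within $Y\cup\{a,b,y\}$. As $J$ is triangle-free, this cycle has four vertices, one of which is in $Y$. By (ii), that vertex is adjacent to the other three, so there is a triangle after all.
\end{proof}

From now on, suppose that Theorem~\ref{thm:H} is false, and let $G$ be a counterexample with the fewest edges. Every polyhedral proper minor of $G$ is hamiltonian. Also $|V(G)|\ge7$, since a graph of minimum degree at least 3 on at most six vertices is hamiltonian by Dirac's theorem.

For every edge $uv$, the graph $G-uv$ is non-hamiltonian and therefore not 3-connected. So there is a set $S_{uv}$ of at most two vertices such that $G-uv-S_{uv}$ has exactly two components, $D_u\ni u$ and $D_v\ni v$. If $u$ is big, then $D_u-u$ is non-empty. In that case, by 3-connectivity, $|S_{uv}|=2$ and each component of $D_u-u$ has neighborhood $S_{uv}\cup\{u\}$.

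\begin{lemma}\label{lem:tri}
$G$ is triangle-free.
\end{lemma}

\begin{proof}
Let $uvw$ be a triangle, and suppose first that $u$ and $v$ are big. Write $S_{uv}=\{w,s\}$, with $D_u,D_v$ as above. The set $S_{uw}$ must meet the path $uvw$ and also a $u$--$w$ path with interior in $D_u-u$. So $S_{uw}=\{v,c\}$ with $c\in D_u-u$. Take a neighbor $a\notin\{v,w,c\}$ of $u$, and a shortest path from $a$ to $\{w,s\}$ in the connected graph $G-\{u,c\}$. This path lies in $D_u\cup\{w,s\}$. If it ends in $s$, extend it to $w$ through $D_v-v$. Together with $ua$, it joins $u$ to $w$ in $G-uw-S_{uw}$, a contradiction.

Hence the set $T$ of cubic vertices of the triangle has two or three elements. As $|V(G)|\ge7$, we have $|N(T)|=3$. Let $G'$ arise from $G$ by contracting $T$ to a cubic vertex $t$. Only a big vertex of the triangle loses a neighbor, so $G'$ has minimum degree 3. Suppose that $G'$ has a cut $S$ with $|S|\le2$. Then $t\in S$, and each component of $G'-S$ contains a neighbor of $t$. Some component $D$ contains exactly one such neighbor $y$. In $G$ we have $N(D-y)\subseteq\{y\}\cup(S\setminus\{t\})$, so $D=\{y\}$. But then $y$ has degree at most 2 in $G'$.

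Thus $G'$ is polyhedral and has a Hamilton cycle. Any two vertices of $N(T)$ are joined in $G$ by a path whose interior is exactly $T$, so this cycle extends to a Hamilton cycle of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cut}
If $|S|\le3$, then at most one component of $G-S$ has more than one vertex. Every $3$-cut of $G$ is independent.
\end{lemma}

\begin{proof}
Suppose that $D_1$ and $D_2$ are two such components. Then $|S|=3$, and each $G[D_i\cup S]$ satisfies the hypotheses of Lemma~\ref{lem:cap}; for (iii), contract the other component. For each vertex of $S$, unite the two sets containing it that the lemma provides. This gives three sets carrying two disjoint caps, a contradiction. Hence every 3-cut is the neighborhood of a vertex, and it is independent by Lemma~\ref{lem:tri}.
\end{proof}

\begin{lemma}\label{lem:big}
No two big vertices of $G$ are adjacent.
\end{lemma}

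\begin{proof}
Suppose that $u$ and $v$ are big and adjacent. Then $S:=S_{uv}\cup\{u\}$ is a 3-cut and hence independent, so $u$ has at least three neighbors in $D_u$. Since $D_v$ is a component of $G-S$ with more than one vertex, each of these neighbors is a component by itself and is adjacent to all of $S$. So $G$ contains $K_{3,3}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H}}\label{sec:proof}

Among the longest facial cycles of $G$, choose $O$ with as many big vertices as possible, and draw $G$ with $O$ as its outer cycle. Put $H:=G-V(O)$. By (P2), $H$ is connected and each vertex of $O$ has a neighbor in $H$.

\begin{claim}\label{cla:ring}
No vertex of $H$ has two neighbors on $O$, and $H$ is $2$-connected.
\end{claim}

\begin{proof}
If $v\in V(H)$ has two neighbors $a,b$ on $O$, then $(a,b)$ and $(b,a)$ are non-empty by Lemma~\ref{lem:tri}. By planarity, $\{a,v,b\}$ separates these two paths. This 3-cut is not independent, contrary to Lemma~\ref{lem:cut}. In particular, $H$ has minimum degree at least 2.

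Suppose that $H-v$ has distinct components $D$ and $D'$. Each has at least two vertices and at least two neighbors on $O$. Apply (P3) to $O$ after deleting the edges between $v$ and $D$. We obtain $a,b\in V(O)$ such that the neighbors of $D$ on $O$ lie in $[a,b]$ and those of $H-D$ lie in $[b,a]$. Then $\{a,v,b\}$ separates $D$ from $D'$, contrary to Lemma~\ref{lem:cut}.
\end{proof}

Let $C$ be the outer cycle of $H$. From here on, intervals refer to $C$. A vertex $x$ of $C$ with a neighbor on $O$ is a \emph{foot}. We denote this unique neighbor by $x'$ and call $x$ a foot \emph{of} $x'$. By planarity, as $x$ runs clockwise through the feet, $x'$ goes once around $O$, at each step either staying in place or advancing by one edge.

\begin{claim}\label{cla:five}
$|V(O)|\ge5$.
\end{claim}

\begin{proof}
Otherwise all faces of $G$ have length 4. There are two cases.

\medskip
\noindent\textbf{Case 1.} Suppose that no face has two big vertices. Take a vertex $u$ of maximum degree $k$, and let its faces be $uw_is_iw_{i+1}$, with subscripts modulo $k$. By (P1) applied to $G-u$, the sequence $w_1s_1\dots w_ks_k$ is a cycle, and by assumption all its vertices are cubic. The third face at $w_{i+1}$ has length 4, so $s_i$ and $s_{i+1}$ have the same third neighbor. Hence all the $s_i$ have the same third neighbor $t$. There are no further vertices, since $t$ is not a cut-vertex. Now $uw_1s_1ts_kw_k\dots s_2w_2u$ is a Hamilton cycle, a contradiction.

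\medskip
\noindent\textbf{Case 2.} Suppose that some face has two big vertices. By the choice of $O$ and Lemma~\ref{lem:big}, we may write $O=u_1u_2u_3u_4u_1$ with $u_1,u_3$ big and $u_2,u_4$ cubic. Let $x_2$ and $x_4$ be the feet of $u_2$ and $u_4$. Since all faces have length 4, the graph $C-\{x_2,x_4\}$ consists of two paths $P_1$ and $P_3$, where $P_i$ runs from the first to the last foot of $u_i$. The ends of $P_i$ are distinct, as $u_i$ is big. They are non-adjacent by Lemma~\ref{lem:tri} and cubic by Lemma~\ref{lem:big}.

By Lemma~\ref{lem:cut}, $G-\{u_1,x_2,x_4\}$ contains a path from $P_1$ to $P_3$. A shortest one avoids $u_2,u_3,u_4$, since in that graph these vertices have no other neighbors outside $P_3$. It also avoids the cubic ends of $P_1$ and $P_3$. Together with the interiors of $P_1$ and $P_3$, it forms a connected set $T$. For each $j\in\{2,4\}$, the vertex $x_j$, with $u_j$ and the two neighbors of $x_j$ on $C$, forms a cap on $\{u_1\},\{u_3\},T$. These two caps are disjoint, a contradiction.
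\end{proof}

\begin{claim}\label{cla:inner}
$H$ has a vertex not on $C$.
\end{claim}

\begin{proof}
Otherwise some bounded face of $H$ has at most one edge outside $C$. This face has length at least 4, so $C$ has an edge $xy$ whose ends both have degree 2 in $H$. Both are feet, and $x'\ne y'$ by Lemma~\ref{lem:tri}, so $x'y'$ is an edge of $O$. Exchanging $xy$ and $x'y'$ for $xx'$ and $yy'$ merges $C$ and $O$ into a Hamilton cycle.
\end{proof}

Fix a component $A$ of $H-V(C)$, and let $B$ be the bridge of $C$ containing it. From now on, attachments and sectors are those of $B$. There are at least three attachments, and (P3) gives:
\begin{equation}\label{eq:sep}
\text{for each sector $(a,b)$, no path of $H-\{a,b\}$ joins $(a,b)$ to $(b,a)$.}
\end{equation}

\begin{claim}\label{cla:sector}
A sector containing no foot is empty, and its closure contains at most one foot.
\end{claim}

\begin{proof}
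If such a sector $(a,b)$ were non-empty, then $\{a,b\}$ would be a 2-cut of $G$ by~\eqref{eq:sep}. So $a$ and $b$ are adjacent. An attachment that is also a foot is big, so the second assertion follows from Lemma~\ref{lem:big}.
\end{proof}

Every foot $q$ provides a cap. Let $u^-$ and $u^+$ be the predecessor and successor of $q'$ on $O$, let $f^-$ and $f^+$ be any feet of $u^-$ and $u^+$, and put $O_q:=O-\{u^-,q',u^+\}$. Then
\begin{equation}\label{eq:outer}
(\{q'\};\{q\},\{u^+\},\{u^-\})\ \text{ is a cap on }\ [f^-,q),\ (q,f^+],\ O_q.
\end{equation}
We call it the \emph{outer cap at $q$}. It remains to find a second cap using $A$.

\begin{claim}\label{cla:alt}
There are no three feet $p,q,r$, in clockwise order, such that each of $(p,q)$, $(q,r)$, and $(r,p)$ contains an attachment.
\end{claim}

\begin{proof}
For distinct feet $a,b$, let $d(a,b)$ be the number of edges by which $x'$ advances as $x$ runs clockwise through the feet from $a$ to $b$. If triples as in the claim exist, choose one for which the largest of $d(p,q)$, $d(q,r)$, $d(r,p)$ is as small as possible. These three numbers sum to $|V(O)|\ge5$.

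Suppose that two of them, say $d(p,q)$ and $d(q,r)$, are at most 1. Then $d(r,p)\ge3$, so $(r,p)$ contains feet $r^*$ and $p^*$, in this order, with $d(r,r^*)=d(p^*,p)=1$. An attachment in $(r,p)$ lies in $(r^*,p)$ or in $(r,p^*)$. Accordingly, replace $r$ with $r^*$ or $p$ with $p^*$. This lowers the largest of the three numbers, contrary to our choice.

We may therefore assume that $d(p,q)\ge2$ and $d(q,r)\ge2$. Then $p',r'\in O_q$, and in~\eqref{eq:outer} we can take $f^-\in(p,q)$ and $f^+\in(q,r)$. So the sets $(p,q)$, $(q,r)$, $O_q$ carry both the outer cap at $q$ and the cap $((r,p);A,\{r\},\{p\})$. These caps are disjoint, a contradiction.
\end{proof}

We now show that all feet lie in the closures of two sectors. By Claim~\ref{cla:alt}, among any three feet, two lie in the closure of one sector $(w_1,w_2)$. By Claim~\ref{cla:sector}, this sector contains a foot $x$. The path $R:=(w_2,w_1)$ contains an attachment, so $A\cup R$ is connected and has at least two vertices. If $R$ contained at most one foot, then by~\eqref{eq:sep} some set $\{w_1,w_2,u\}$ with $u\in V(O)$ would separate $A\cup R$ from $O-u$, contrary to Lemma~\ref{lem:cut}. So the first and last feet $p,r$ of $R$ are distinct. By Claim~\ref{cla:alt} applied to $x,p,r$, there is no attachment in $(p,r)$. Hence $[p,r]$ lies in the closure of a second sector $(w_3,w_4)$, where possibly $w_3=w_2$ or $w_4=w_1$. Thus all feet lie in $[w_1,w_2]\cup[w_3,w_4]$. By Claim~\ref{cla:sector}, $(w_3,w_4)$ contains a foot $y$, and all sectors other than these two are empty.

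We may choose the feet $x\in(w_1,w_2)$ and $y\in(w_3,w_4)$ with $x'\ne y'$. Otherwise all feet in the two sectors are feet of one vertex. As the feet of a vertex are consecutive, the remaining feet would all lie in $\{w_2,w_3\}$ or all lie in $\{w_4,w_1\}$, giving $|V(O)|\le3$.

Select one foot of each vertex of $O$, including $x$ and $y$. By Claim~\ref{cla:five}, one of the two closures contains three selected feet, and by symmetry we may assume that it is $[w_1,w_2]$. Let $f^-,q,f^+$ be three consecutive selected feet along this path. They are feet of three consecutive vertices of $O$, and $y'\in O_q$. By~\eqref{eq:outer}, the outer cap at $q$ is a cap on $[w_1,q)$, $(q,w_2]$, $O_q$.

Let $J$ be obtained from the union of $B$ and the path $[w_2,w_1]$ by contracting $(w_3,w_4)$ to a vertex $t$. We check the hypotheses of Lemma~\ref{lem:cap} for $S=\{w_1,w_2,t\}$. The two neighbors $w_3,w_4$ of $t$ are non-adjacent in $J$, so $J$ is triangle-free. Condition (i) holds because $I$ contains $A$ and an attachment, and (iii) holds because $B$ is drawn inside $C$. A subset of $A$ has the same neighborhood in $J$ as in $G$, so it satisfies (ii). Every vertex of $I\setminus A$ is an attachment, since the other sectors are empty. It is therefore joined to $S$ by three paths that are otherwise disjoint, two along $C$ and one through $A$. This gives (ii) for all remaining subsets of $I$.

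Hence $G[A\cup[w_2,w_1]]$ has a cap on sets $T_1\ni w_1$, $T_2\ni w_2$, and $T_3\supseteq(w_3,w_4)$. The sets
\[
T_1\cup[w_1,q),\qquad T_2\cup(q,w_2],\qquad T_3\cup O_q
\]
are disjoint and connected, the last one because of the edge $yy'$. They carry both this cap and the outer cap at $q$, and the two caps are disjoint. So $G$ has an $\mathfrak{H}$ minor, and this contradiction proves Theorem~\ref{thm:H}. \qed

\end{document}
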